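# A short discrete-time proof of the KL bound for score-based generative models with a general noise schedule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strasman, Ocello, Boyer, Le Corff and Lemaire bound the Kullback–Leibler error of a score-based generative model by three terms: a mixing term, a score-error term and a discretization term proportional to the Fisher information of the data. We prove their theorem by applying one Pythagorean identity twice to a single Gaussian noising step. The proof needs no time-reversed SDE, Girsanov theorem, Itô calculus for the score or moment estimates. It also divides the discretization constant by four, and it requires neither the Novikov condition nor a small step size.

## 1. The theorem

### Setting

Fix $\sigma>0$ and a continuous schedule $\beta:[0,T]\to(0,\infty)$. Let $\pi_\infty=\mathcal N(0,\sigma^2\mathrm{Id})$ on $\mathbb R^d$. The forward process is

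$$
dX_t=-\frac{\beta(t)}{2\sigma^2}X_t\,dt+\sqrt{\beta(t)}\,dB_t,\qquad X_0\sim\pi_{\rm data}.
$$

Write $p_t$ for the law of $X_t$, and $\tilde p_t=dp_t/d\pi_\infty$.

Fix a grid $0=t_0<\dots<t_N=T$ with largest step $h$, and a Borel function $\tilde s_\theta(t,x)$ that estimates $\nabla\log\tilde p_t(x)$. The exponential-integrator sampler of [1, eq. (6)] starts at $\hat X_0\sim\pi_\infty$. For $t\in[t_k,t_{k+1}]$ it follows

$$
d\hat X_t=\beta(T-t)\Big(-\frac{\hat X_t}{2\sigma^2}+\tilde s_\theta(T-t_k,\hat X_{t_k})\Big)dt+\sqrt{\beta(T-t)}\,dB_t .
$$

Let $\hat\pi$ be the law of $\hat X_T$, and set

$$
b_k=\int_{T-t_{k+1}}^{T-t_k}\beta(t)\,dt,\qquad
\varepsilon_k^2=\mathbb E\big|\nabla\log\tilde p_{T-t_k}(X_{T-t_k})-\tilde s_\theta(T-t_k,X_{T-t_k})\big|^2 .
$$

For a probability measure $\mu=f\pi_\infty$, the relative entropy and relative Fisher information are

$$
H(\mu)=\mathrm{KL}(\mu\|\pi_\infty),\qquad I(\mu)=\int|\nabla\log f|^2\,d\mu .
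$$

As usual, the last integral means $4\int|\nabla\sqrt f|^2\,d\pi_\infty$ with a weak gradient, and it is $+\infty$ if $\sqrt f\notin W^{1,2}_{\rm loc}$. We do not assume that $f$ is smooth or positive.

**Theorem 1.** *If $I(\pi_{\rm data})<\infty$, then for every grid*

$$
\mathrm{KL}(\pi_{\rm data}\|\hat\pi)\le
H(\pi_{\rm data})\,e^{-\sigma^{-2}\int_0^T\beta(t)\,dt}
+\sum_{k=0}^{N-1}b_k\varepsilon_k^2
+\frac12\Big(\max_k b_k\Big)I(\pi_{\rm data}). \tag{1}
$$

The main theorem of [1], Theorem 3.1, has the same first two terms and the third term $2h\beta(T)I(\pi_{\rm data})$. It assumes in addition that $\beta$ is nondecreasing, that a Novikov condition holds, and that $h$ is small enough. For nondecreasing $\beta$ we have $b_k\le h\beta(T)$, so Theorem 1 implies that theorem in full. The separate Wasserstein bound of [1], which has different hypotheses, is not treated here.

### Previous work

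Conforti, Durmus and Gentiloni Silveri [2] proved a bound of this form for a constant schedule, up to universal constants. The idea that the discretization error telescopes in Fisher information is theirs.

The proof in [1, Appendix B] follows [2]. It reverses the diffusion and applies Girsanov's theorem. It then derives a PDE for $\log\tilde p_t$ and an SDE for the score. Fourth-moment bounds on the score and its Jacobian justify a martingale argument, and a limiting argument handles time zero. A separate Fokker–Planck computation, combined with Gross's logarithmic Sobolev inequality, gives the mixing term.

Several related analyses are known.

- Chen et al. [3] avoid Novikov's condition by localization.
- Pang, Shen and Zhang [4] replace the SDE for the score by a conditional-expectation identity. They keep Girsanov's theorem and dissipation formulas, and they stop early.
- Koike [5] treats DDPM under finite Fisher information through the Föllmer process.
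- Reeves and Pfister [6] give an elementary discrete-time proof based on the I–MMSE relation. Wainwright [7] gives a related one-step analysis with sharper local bounds.

The last two are the simplest arguments in this area that I know, and the outline below resembles that of [6]: an exact one-step formula, a two-sided bound and a telescoping sum. However, both analyze a different update rule and bound the divergence from a *smoothed* data law, so they do not give (1).

### What is new

The contribution is the proof. A single relation for one noising step, equation (5) below, yields the mixing rate, the monotonicity of Fisher information and the discretization estimate. The score is never differentiated.

The two bounds on the entropy drop contained in (5) are classical. They are integrated forms of the local and reverse local logarithmic Sobolev inequalities [8, §5.5]. What we use is that the slack in the reverse inequality is exactly the error of replacing the true backward transition by a Gaussian with the correct mean.

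The better constant and the weaker hypotheses are by-products. Section 3 shows that the same computation also covers data with finite entropy and infinite Fisher information.

## 2. Proof of Theorem 1

We use two textbook facts. Both are also used in [1].

**Chain rule and data processing** [9, Ch. 2]. Suppose that $Y\sim\rho$ and that $X$ has law $R_y$ given $Y=y$. For any probability measure $\nu$ and Markov kernel $K$,

$$
\mathrm{KL}(\operatorname{Law}X\,\|\,\nu K)\le
\mathrm{KL}(\rho\otimes R\,\|\,\nu\otimes K)
=\mathrm{KL}(\rho\|\nu)+\mathbb E\,\mathrm{KL}(R_Y\|K_Y). \tag{2}
$$

**Gross's inequality** [10]. If $G=\mathcal N(m,v\,\mathrm{Id})$ and $\rho=\varphi G$ is a probability measure, then

$$
\mathrm{KL}(\rho\|G)\le\frac v2\int|\nabla\log\varphi|^2\,d\rho . \tag{3}
$$

The standard short proof of (3) is recalled in the appendix.

We may assume $\sigma=1$. Indeed, the substitution $x\mapsto x/\sigma$ divides $\beta$ by $\sigma^2$ and multiplies the true and estimated scores by $\sigma$, which leaves every term of (1) unchanged. Write $\gamma=\mathcal N(0,\mathrm{Id})$.

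### One step

Fix $b>0$ and put

$$
a=e^{-b/2},\qquad v=1-a^2,\qquad G_m=\mathcal N(m,v\,\mathrm{Id}).
$$

Let $X\sim\mu=f\gamma$ and $Y=aX+\sqrt v\,Z$, where $Z\sim\gamma$ is independent of $X$. Let $\mu'=g\gamma$ be the law of $Y$, and let $S=\nabla\log g$. Write $H,I$ for $H(\mu),I(\mu)$, and $H',I'$ for $H(\mu'),I(\mu')$.

**Lemma 2.** *Suppose $I<\infty$.*

*(i) $H'\le e^{-b}H$ and $I'\le e^{-b}I$.*

*(ii) For a Borel map $s:\mathbb R^d\to\mathbb R^d$, let $K_y=G_{ay+2(1-a)s(y)}$ and $\varepsilon^2=\mathbb E|s(Y)-S(Y)|^2$. Then for every probability measure $\nu$,*

$$
\mathrm{KL}(\mu\|\nu K)\le \mathrm{KL}(\mu'\|\nu)+b\,\varepsilon^2+\frac b2\,(I-I').
$$

**Proof.** *Step 1: a Pythagorean identity.* The Gaussian measure $\gamma(dx)G_{ax}(dy)$ is symmetric in $(x,y)$. Hence $(X,Y)$ has law $f(x)\,G_{ay}(dx)\,\gamma(dy)$. It follows that $g(y)=\int f\,dG_{ay}>0$, and that the law of $X$ given $Y=y$ is

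$$
R_y=\frac{f}{g(y)}\,G_{ay}.
$$

Since $\mu'$ is a Gaussian convolution, we may differentiate under the integral sign to get $\nabla g(y)=\frac av\int(x-ay)f(x)\,G_{ay}(dx)$. So the mean of $R_y$ is given by Tweedie's formula,

$$
M(y)=ay+\frac va\,S(y).
$$

For vectors $M$ and $m$, the function $\log(dG_M/dG_m)$ is affine. Its integral against any law with mean $M$ is therefore its value at $M$, which is $|m-M|^2/(2v)$. Consequently, for every Borel map $m$,

$$
\mathbb E\,\mathrm{KL}(R_Y\|G_{m(Y)})=D+\frac{\mathbb E|m(Y)-M(Y)|^2}{2v},
\qquad D:=\mathbb E\,\mathrm{KL}(R_Y\|G_{M(Y)})\ge0 . \tag{4}
$$

This is an identity in $[0,\infty]$.

*Step 2: take $m(y)=ay$.* By (3), $H<\infty$. Consider the quantity $\mathbb E\,\mathrm{KL}(R_Y\|G_{aY})$.

- It equals $H-H'$ by the chain rule, since the law of $(X,Y)$ has density $f(x)$ with respect to $G_{ay}(dx)\gamma(dy)$.
- It equals $D+\frac{v}{2a^2}I'$ by (4).
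- It is at most $\frac v2I$. To see this, apply (3) to get $\mathrm{KL}(R_y\|G_{ay})\le\frac v2\int|\nabla\log f|^2\,dR_y$, and average over $y\sim\mu'$.

Thus

$$
\boxed{\;H-H'\;=\;D+\frac{v}{2a^2}\,I'\;\le\;\frac v2\,I.\;} \tag{5}
$$

Since $D\ge0$, this gives $I'\le a^2I$. Since $I'\ge2H'$ by (3), it also gives $H\ge(1+v/a^2)H'=H'/a^2$. This proves (i). Moreover $v\le b$, so

$$
0\le D\le\frac v2\Big(I-\frac{I'}{a^2}\Big)\le\frac b2\Big(I-\frac{I'}{a^2}\Big). \tag{6}
$$

*Step 3: take $m(y)=ay+2(1-a)s(y)$.* Then

$$
m-M=2(1-a)(s-S)-\frac{(1-a)^2}{a}\,S .
$$

Put $\tau=(1-a)^2/v=\tanh(b/4)$, so that $\tau^2\le\tau\le b/4$. The inequality $|x+y|^2\le2|x|^2+2|y|^2$ gives

$$
\frac{\mathbb E|m(Y)-M(Y)|^2}{2v}
\le4\tau\varepsilon^2+\tau^2\frac{v}{a^2}I'
\le b\,\varepsilon^2+\frac b2\Big(\frac{I'}{a^2}-I'\Big). \tag{7}
$$

Inserting (6) and (7) into (4) yields $\mathbb E\,\mathrm{KL}(R_Y\|K_Y)\le b\varepsilon^2+\frac b2(I-I')$. Now (ii) follows from (2). ∎

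### Summing the steps

Let $\mu_k=p_{T-t_k}$, $\nu_k=\operatorname{Law}(\hat X_{t_k})$ and $a_k=e^{-b_k/2}$. The equations defining $X$ and $\hat X$ are linear on each grid interval, and their solutions satisfy

$$
\begin{aligned}
X_{T-t_k}&=a_kX_{T-t_{k+1}}+\sqrt{1-a_k^2}\;Z_k,\\
\hat X_{t_{k+1}}&=a_k\hat X_{t_k}+2(1-a_k)\,\tilde s_\theta(T-t_k,\hat X_{t_k})+\sqrt{1-a_k^2}\;\hat Z_k .
\end{aligned}
$$

In each line the noise is standard Gaussian and independent of the starting point. This is the setting of Lemma 2, with $b=b_k$, $\mu=\mu_{k+1}$, $\mu'=\mu_k$ and $s=\tilde s_\theta(T-t_k,\cdot)$.

Applying part (i) successively, starting from $\mu_N=\pi_{\rm data}$, gives

$$
I(\mu_0)\le\dots\le I(\mu_N)<\infty,\qquad
\mathrm{KL}(\mu_0\|\nu_0)=H(\mu_0)\le e^{-\sum_kb_k}H(\pi_{\rm data}).
$$

Part (ii) gives

$$
\mathrm{KL}(\mu_{k+1}\|\nu_{k+1})\le\mathrm{KL}(\mu_k\|\nu_k)+b_k\varepsilon_k^2+\frac{b_k}2\big(I(\mu_{k+1})-I(\mu_k)\big).
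$$

Iterate this for $k=0,\dots,N-1$. The increments of $I$ are nonnegative and sum to at most $I(\pi_{\rm data})$, and $\sum_kb_k=\int_0^T\beta$. This proves Theorem 1. ∎

## 3. A by-product: finite entropy is enough

This section is not needed for Theorem 1. Keep the normalization $\sigma=1$. For $u\ge0$, let $H_u$ and $I_u$ be the relative entropy and Fisher information of the law of $e^{-u/2}X_0+\sqrt{1-e^{-u}}\,Z$, with $Z\sim\gamma$ independent of $X_0$.

**Proposition 3.** *Assume only that $H(\pi_{\rm data})<\infty$ and $\delta:=\max_kb_k\le2$. Then (1) holds with its last term replaced by $H_0-H_\delta$. This quantity is at most $\frac\delta2I(\pi_{\rm data})$, and it tends to $0$ as $\delta\to0$.*

This covers, for example, the uniform law on a cube, whose Fisher information is infinite.

**Proof.** The equality in (5) uses only $H<\infty$, and the inequality in (5) is trivial when $I=\infty$. So the mixing estimate is unchanged. Relation (5) also shows that $I_u$ is nonincreasing, that it is finite for $u>0$, and that

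$$
0\le H_u-H_{u+b}\le\tfrac b2I_u . \tag{8}
$$

Consider a step from noise level $u$ to $u+b$, with $b\le\delta$. Combine (4), the equality in (5) and the first inequality in (7). Since $v/a^2=e^b-1$, we get

$$
\mathbb E\,\mathrm{KL}(R_Y\|K_Y)\le b\varepsilon^2+H_u-H_{u+b}-\tfrac12(1-2\tau^2)(e^b-1)\,I_{u+b}.
$$

For $b\le2$ we have $(1-2\tau^2)(e^b-1)\ge(1-b^2/8)(b+b^2/2)\ge b$. By monotonicity and (8),

$$
\tfrac b2I_{u+b}\ge\tfrac b2I_{u+\delta}\ge H_{u+\delta}-H_{u+\delta+b}.
$$

With $\Phi(u)=H_u-H_{u+\delta}\ge0$, it follows that

$$
\mathbb E\,\mathrm{KL}(R_Y\|K_Y)\le b\varepsilon^2+\Phi(u)-\Phi(u+b).
$$

Sum over the steps using (2), as before. The $\Phi$ terms telescope to at most $\Phi(0)=H_0-H_\delta$, which is at most $\frac\delta2I_0$ by (8).

Finally, $H_\delta\le H_0$, and $\liminf_{\delta\to0}H_\delta\ge H_0$ because relative entropy is lower semicontinuous under weak convergence. Hence $H_0-H_\delta\to0$. ∎

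## Appendix: Gross's inequality

For completeness, here is the standard semigroup proof of Bakry and Émery; see [8, §5.5]. Write $\operatorname{Ent}F=\int F\log F\,d\gamma-(\int F\,d\gamma)\log\int F\,d\gamma$. After an affine change of variables, (3) follows from

$$
\operatorname{Ent}(w^2)\le2\int|\nabla w|^2\,d\gamma\qquad\text{whenever } w,\nabla w\in L^2(\gamma).
$$

First let $w\in C_c^\infty$ and $F=w^2+\eta$ with $\eta>0$. Put $P_tF(x)=\mathbb E\,F(e^{-t}x+\sqrt{1-e^{-2t}}\,Z)$. This function is bounded, is at least $\eta$, and has bounded spatial derivatives. It solves $\partial_tP_tF=(\Delta-x\cdot\nabla)P_tF$ and tends to $\int F\,d\gamma$ as $t\to\infty$.

Since $\nabla P_tF=e^{-t}P_t\nabla F$, Cauchy–Schwarz gives $|\nabla P_tF|^2/P_tF\le e^{-2t}P_t(|\nabla F|^2/F)$. Integration by parts and the invariance of $\gamma$ now give

$$
\operatorname{Ent}F=\int_0^\infty\!\!\int\frac{|\nabla P_tF|^2}{P_tF}\,d\gamma\,dt
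\le\frac12\int\frac{|\nabla F|^2}{F}\,d\gamma\le2\int|\nabla w|^2\,d\gamma .
$$

Let $\eta\to0$. For general $w$, cutoff and mollification give $w_n\in C_c^\infty$ with $w_n\to w$ almost everywhere and $(w_n,\nabla w_n)\to(w,\nabla w)$ in $L^2(\gamma)$. Since $x\log x\ge-1/e$, Fatou's lemma completes the proof. ∎
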